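# Zeros and size of the Hankel determinants of the Thue–Morse products in every base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_m=\prod_{k\ge0}(1-x^{m^k})$. No Hankel determinant of $P_2$ or $P_3$ vanishes, by theorems of Allouche–Peyrière–Wen–Wen and of Han. We prove that, for every base $m\ne4$, the determinant $H_n(P_m)$ is nonzero exactly when $n$ or $n-1$ is a signed sum of distinct powers of $m$. In every base, the nonzero determinants satisfy $\log|H_n|=n\Phi(\log_m n)+O(n^\gamma)$, with $\Phi$ continuous and periodic and $\gamma<1$. For $P_3$ we find the zeros of $\Phi$ and all the determinants equal to $\pm1$. We also disprove Badziahin's conjectured extension of Han's theorem to quadratic factors.

## 1. Introduction

For a power series $f=a_0+a_1x+a_2x^2+\cdots$ with $a_0=1$, write
$$H_n=H_n(f)=\det(a_{i+j})_{0\le i,j<n}.$$
An integer $n\ge1$ is called *normal* when $H_n\ne0$. For an integer $m\ge2$ and a rational number $c\neq0$, put
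$$P_{m,c}=\prod_{k\ge0}(1+cx^{m^k}),\qquad P_m=P_{m,-1}.$$
Our starting point is the following pair of results.

**Theorem 1.1** [APWW, Ha15]. *For every $n\ge1$ we have $H_n(P_2)\ne0$ and $H_n(P_3)\equiv(-1)^{n-1}\pmod3$.*

The second assertion is Theorem 1.3 of [Ha15], with the sign obtained in Section 4 of that paper. The sequence $H_n(P_3)$ begins with
$$1,\ -1,\ -2,\ 2,\ 1,\ -1,\ -2,\ -4,\ 16,\ \ldots$$
Han also observes that some determinants vanish as soon as $m\ge4$.

The continued fractions of such products were studied in [MP91, AMP91]. Badziahin and Zorin [BZ19] described the convergents of $x^{1-m}P_m(1/x)$ in terms of those of two companion series, and obtained their degrees for $m=2,3$. For prime $m$, the reduction of $P_m$ modulo $m$ is a rational power of $1-x$; the continued fractions of such powers are computed in [BH]. Badziahin [Ba19, §1.1] proved that every $n$ is normal for $P_{2,c}$ if $c\ne1$, and for $P_{3,c}$. Han's recent memoir [Ha26] gives valuation laws for many products with at most one vanishing determinant, mainly in the bases $2$, $3$ and $5$.

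**Question.** *In an arbitrary base, which Hankel determinants are nonzero, and how large are they?*

Let $S_m$ be the set of nonnegative integers of the form $\sum\varepsilon_im^i$ with $\varepsilon_i\in\{-1,0,1\}$.

**Theorem 1.2.** *Let $m\ge2$ and $m\ne4$. Then*
$$H_n(P_m)\ne0\iff n\in S_m\ \text{ or }\ n-1\in S_m.\tag{1.1}$$
*No odd prime factor of $m$ divides a nonzero $H_n(P_m)$.*

The sets $S_2$ and $S_3$ contain all nonnegative integers, so the first two bases give the known non-vanishing. For $P_5$ the normal indices are
$$1,2,\quad 4,5,6,7,\quad 19,20,21,22,\quad 24,25,26,27,\quad 29,30,31,32,\quad 94,\ldots$$
The exclusion of $m=4$ is necessary. In fact we can list all the products for which the criterion fails.

**Theorem 1.3.** *Let $m\ge2$ and $c\in\mathbb Q\setminus\{0\}$. If $H_n(P_{m,c})\ne0$, then $n$ or $n-1$ belongs to $S_m$. The converse holds for all $n$, except when $(m,c)=(4,-1)$ or when $m$ is even and $c=1$. In these cases it fails.*

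The next result concerns the size of the determinants. It has the shape of Delange's formula for sums of digits [De75], and it needs no non-vanishing hypothesis. Put
$$\lambda=\frac{m-1+\sqrt{(m-1)^2+4}}2,\qquad \gamma=\frac{\log\lambda}{\log m}<1 .$$

**Theorem 1.4.** *Let $\rho\in\mathbb Z[x]$ have constant term $1$ and degree less than $m$, and suppose that all its roots are roots of unity. Let $f=\prod_{k\ge0}\rho(x^{m^k})$. There is a function $\Phi\ge0$ of period $1$, Hölder continuous of exponent $1-\gamma$, such that*
$$\log|H_n(f)|=n\,\Phi(\log_mn)+O(n^\gamma)$$
*for all normal $n$. For each prime $\ell$, a formula of the same kind holds for the $\ell$-adic valuation of $H_n(f)$.*

This applies to every $P_m$. We have $\gamma=0.694\ldots$ for the Thue–Morse sequence and $\gamma=0.802\ldots$ for $P_3$. For the latter we can say more.

**Theorem 1.5.** *We have $|H_n(P_3)|=1$ if and only if $n=(3^k+1)/2$ or $n=2\cdot3^k$ for some $k\ge0$. The function $\Phi$ attached to $P_3$ vanishes at $t$ if and only if $t\equiv\pm\log_32\pmod1$.*

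Thus $|H_n(P_3)|$ grows exponentially as long as $\log_3n$ stays away from these two classes.

Finally, consider $f_{u,v}=\prod_{k\ge0}(1+ux^{3^k}+vx^{2\cdot3^k})$. Badziahin [Ba19, Conjecture A] conjectured that the only integer pairs for which some $H_n(f_{u,v})$ vanishes are
$$(u,u^2),\qquad(\pm s^3,-s^2(s^2+1)),\qquad(\pm2,1).\tag{1.2}$$
His formulation, in terms of badly approximable series, is equivalent to this one by [Ba19, Proposition 1 and Corollary 2]. Many cases are proved in [Ba19, BE22].

**Theorem 1.6.** *Let $k\ge1$, $s\in\mathbb Z$ and $(u,v)=(s^{3^k},\,-s^2-s^{3^k+1})$. Then $H_{3^k}(f_{u,v})=0$. For $k\ge2$ and $|s|\ge2$ these pairs are not in the list (1.2), so the conjecture is false. No finite union of algebraic curves contains all the exceptional integer pairs.*

For example, $H_9(f_{512,-1028})=0$.

All the proofs rest on a formula expressing $H_{mn-s}$ through $H_n$ and two orthogonal polynomials. It is established in Section 2, together with Theorem 1.6. Theorems 1.2 and 1.3 are proved in Section 3, Theorem 1.4 in Section 4, and Theorem 1.5 in Section 5.

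Three questions remain open here. We do not determine all the normal indices of $P_4$, nor all the exceptional pairs $(u,v)$, nor the best exponent in Theorem 1.4.

## 2. The reduction formula

We work over an arbitrary field $K$. Let $\rho=\sum_{r<m}c_rx^r$ with $c_0=1$, and let $f=\prod_{k\geq0}\rho(x^{m^k})=\sum a_ix^i$. Then $a_{mi+r}=c_ra_i$ for $0\le r<m$. Put
$$p(x)=x^{m-1}\rho(1/x),$$
a monic polynomial of degree $m-1$. Define two linear forms on $K[x]$ by
$$L(x^i)=a_i,\qquad L_0(x^{mi+m-1})=a_i,\qquad L_0(x^j)=0\quad(j\not\equiv-1\bmod m).$$
Then $L(F)=L_0(pF)$ for every polynomial $F$. If $G=\sum_{j<m}x^jG_j(x^m)$, then
$$L_0(x^{mi+m-1-j}G)=L(x^iG_j).\tag{2.1}$$

Let $Q_n(x)$ be the determinant whose first $n$ rows are $(a_i,\ldots,a_{i+n})$, $0\le i<n$, and whose last row is $(1,x,\ldots,x^n)$. Thus $Q_0=1$ and $Q_1=x-a_1$. The coefficient of $x^n$ in $Q_n$ is $H_n$, and
$$L(x^iQ_n)=0\quad(i<n),\qquad L(x^nQ_n)=H_{n+1}.$$
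We write
$$V(k,l)=\{F:\ \deg F<l,\ \ L(x^iF)=0\text{ for }0\le i<k\},$$
$$V_n=V(n,n+1),\qquad\Pi_n=V(n-1,n+1).$$
If $n$ is normal, then
$$V(n,n)=0,\quad V_{n-1}=\langle Q_{n-1}\rangle,\quad V_n=\langle Q_n\rangle,\quad\Pi_n=V_{n-1}\oplus V_n.\tag{2.2}$$
For a given $n\geq1$, let $B(s,t)$ be the family
$$x^jQ_{n-1}(x^m)\quad(0\le j<s),\qquad x^jQ_n(x^m)\quad(0\le j<t),$$
and let $E(s,t)$ be its span.

**Lemma 2.1.** *Let $n$ be normal and $0\le s,t\le m$. Then*
$$p\cdot V\bigl(mn-s,\ m(n-1)+t+1\bigr)=E(s,t)\cap pK[x].$$
*In particular, $V_{mn-s}$ corresponds to $E(s,m-s)$, and $\Pi_{mn-s}$ corresponds to $E(s+1,m-s)$ for $s<m$.*

*Proof.* The left side consists of the multiples $G$ of $p$ such that $\deg G<mn+t$ and $L_0(x^iG)=0$ for $i<mn-s$. By (2.1), these two conditions say that $G_j\in V(k_j,l_j)$ for each $j$. Here $k_j=n-1$ for $j<s$ and $k_j=n$ otherwise, while $l_j=n+1$ for $j<t$ and $l_j=n$ otherwise. Now apply (2.2). ∎

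Since $pQ_n(x^m)\in E(0,m)$ and $pQ_{n-1}(x^m)\in E(m,0)$, we get for normal $n$
$$Q_n(x^m)\in V_{mn},\qquad Q_{n-1}(x^m)\in V_{m(n-1)}.\tag{2.3}$$
This lifting of convergents is the basic device of [BZ19, Ba19]. The next lemma is in the spirit of Christoffel's formula [Sz75, §2.5].

**Lemma 2.2.** *Let $n\ge1$ and $0\le s<m$. Let $\Delta_s$ be the determinant of the family $B(s,m-1-s)$ in $K[x]/(p)$, with respect to the basis $1,x,\ldots,x^{m-2}$. Then*
$$H_{mn-s}=\pm H_n\,\Delta_s.$$
*In particular, if $N$ is normal, so is $\lceil N/m\rceil$.*

*Proof.* Put $N=mn-s$. On the polynomials of degree less than $N+m-1$, consider the linear map
$$\Psi(G)=\bigl((L_0(x^iG))_{0\le i<N},\ G\bmod p\bigr).$$
The polynomials $x^ip$ $(i<N)$ and $x^j$ $(j<m-1)$ form a basis of determinant $\pm1$. In this basis $\Psi$ is block triangular, and $\det\Psi=\pm H_N$.

Suppose that $H_n\ne0$. Let $\phi_0,\ldots,\phi_{n-1}$ be the polynomials of degree less than $n$ with $L(x^i\phi_k)=\delta_{ik}$ for $i<n$. Their determinant is $1/H_n$, and $\phi_{n-1}=Q_{n-1}/H_n$. The polynomials
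$$x^j\phi_k(x^m)\quad(j<m,\ k<n),\qquad x^jQ_n(x^m)/H_n\quad(j<m-1-s)$$
form a second basis, of determinant $\pm H_n^{-m}$.

This basis contains the $m-1$ elements of $B(s,m-1-s)/H_n$. By (2.1), the first $N$ coordinates of $\Psi$ vanish on them, and give the $N$ unit vectors on the remaining elements. Hence $H_NH_n^{-m}=\pm\Delta_sH_n^{1-m}$.

The computation remains valid when the $a_i$ and $c_1,\dots,c_{m-1}$ are indeterminates, $H_N$ being the Hankel determinant of the sequence $L_0(x^ip)$. The formula is therefore a polynomial identity, and it also holds when $H_n=0$. ∎

For $s=0$ we have $\Delta_0=\prod_\theta Q_n(\theta^m)$, where $\theta$ runs over the $m-1$ roots of $p$. Let $n$ be normal and $q=Q_n/H_n$. Induction on $k$, with (2.3), gives
$$H_{m^kn}=\pm H_n^{m^k}\prod_{j=1}^k\prod_\theta q(\theta^{m^j})^{m^{k-j}}.\tag{2.4}$$
If a factor vanishes at some stage, all the later determinants $H_{m^kn}$ vanish by Lemma 2.2, so (2.4) still holds.

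*Proof of Theorem 1.6.* Take $m=3$ and $n=1$, so that $p=x^2+ux+v$ and $q=x-u$. For the given pair, $s$ is a root of $p$ and $q(s^{3^k})=0$. Hence $H_{3^k}=0$ by (2.4).

Let $k\ge2$ and $|s|\ge2$. Then $v<0$, so the pair could only occur in (1.2) as $(\pm t^3,-t^2-t^4)$ with $|t|=|s|^{3^{k-1}}$. But then $t^2+t^4>|v|$.

For each $k$, the pairs form an infinite subset of an irreducible curve, along which $\log|v|/\log|u|\to1+3^{-k}$. These curves are therefore distinct, which proves the last assertion. ∎

## 3. The normal indices

For $m=2$, Theorems 1.2 and 1.3 are the results of [APWW, Ba19] recalled above, together with the identity $P_{2,1}=1/(1-x)$. In this section $m\ge3$ and $\rho=1-bx$, with $b=-c\ne0$. Thus $p=x^{m-2}(x-b)$. Put
$$\beta=b^m,\qquad W_n=Q_{n-1}(0)Q_n(\beta)-Q_n(0)Q_{n-1}(\beta).$$

**Lemma 3.1.** *For $n\ge1$ we have $H_{mn-s}=0$ if $2\le s\le m-3$, and*
$$\begin{aligned}
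H_{mn}&=\pm H_n\,Q_n(0)^{m-2}Q_n(\beta),\\
H_{mn-1}&=\pm b^{2-m}H_n\,Q_n(0)^{m-3}W_n,\\
H_{m(n-1)+2}&=\pm b^{2-m}H_n\,Q_{n-1}(0)^{m-3}W_n,\\
H_{m(n-1)+1}&=\pm H_n\,Q_{n-1}(0)^{m-2}Q_{n-1}(\beta).
\end{aligned}$$

*Proof.* As coordinates on $K[x]/(p)$, use the coefficients of $1,\ldots,x^{m-3}$ and the value at $b$. This multiplies $\Delta_s$ by $\pm b^{m-2}$. The polynomial $x^jF(x^m)$ is congruent to $F(0)x^j$ modulo $x^{m-2}$, and its value at $b$ is $b^jF(\beta)$.

If $2\le s\le m-3$, only exponents $j\le m-4$ occur in $B(s,m-1-s)$. The coordinate $x^{m-3}$ then vanishes on the whole family, so $\Delta_s=0$. For $s=0$ and $s=m-1$ the matrix is triangular. For $s=1$ and $s=m-2$, expansion along the coordinates $x,\ldots,x^{m-3}$ leaves the $2\times2$ determinant $\pm W_n$. ∎

A *link* is a couple $(e,\varepsilon)$ with $\varepsilon=\pm1$ and $e,e+\varepsilon\ge0$, such that $n=\max(e,e+\varepsilon)$ is normal and $Q_e(0)\ne0$. We call $n$ its *index*.

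The *pair* of the link is $(F,C)$, where $F$ spans $V_e$ and $xC$ spans the line of elements of $\Pi_n$ that vanish at $0$. Both polynomials are defined up to nonzero scalars. For instance, $(0,+1)$ is a link with pair $(1,1)$. To a link we attach the integers
$$N_1=\max(me,\ me+\varepsilon),\qquad N_2=\max(me+\varepsilon,\ me+2\varepsilon)$$
and the polynomials
$$R=\frac{F(\beta)\,x^2C(x^m)-b^2C(\beta)F(x^m)}{x-b},\qquad D=\frac{F(\beta)\,xC(x^m)-b\,C(\beta)F(x^m)}{x-b}.$$
Note that
$$R=xD+b\,C(\beta)F(x^m).\tag{3.1}$$

**Lemma 3.2.** *Let $(e,\varepsilon)$ be a link with pair $(F,C)$.*

1. *$N_1$ is normal if and only if $F(\beta)\ne0$, and $N_2$ is normal if and only if $C(\beta)\ne0$.*
2. *If $C(\beta)\ne0$, then $(me+\varepsilon,\varepsilon)$ is a link with pair $(R,\,xC(x^m))$. If moreover $m\ge4$, then $Q_{me+2\varepsilon}(0)=0$.*
3. *If $F(\beta)C(\beta)\ne0$, then $(me,\varepsilon)$ and $(me+\varepsilon,-\varepsilon)$ are links, with pairs $(F(x^m),D)$ and $(R,D)$.*

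*Proof.* The polynomial $Q_{n-1}(0)Q_n-Q_n(0)Q_{n-1}$ is a nonzero scalar multiple of $xC$, and its value at $\beta$ is $W_n$. So (1) follows from Lemma 3.1.

Put $G=xC\in\Pi_n$ and suppose that $\varepsilon=-1$, so that $e=n$. Then
$$pR=F(\beta)G(x^m)-b^2C(\beta)x^{m-2}F(x^m)\in E(1,m-1),$$
$$p\,x^2C(x^m)=(x-b)G(x^m)\in E(2,2).$$
By Lemma 2.1 we have $R\in V_{me+\varepsilon}$ and $x^2C(x^m)\in\Pi_{N_2}$. If $m\ge4$, we also have $x^2C(x^m)\in V_{me+2\varepsilon}$. For $\varepsilon=+1$ the same conclusions hold, after exchanging the two arguments of $E$.

Moreover $F(x^m)\in V_{me}$ by (2.3), and $R(0)=b\,C(\beta)F(0)$. By (3.1), $xD\in\Pi_{N_1}$. If $F(\beta)C(\beta)\neq0$, then $D\ne0$, because the two terms of its numerator have no monomial in common. Assertions (2) and (3) now follow from (2.2). ∎

*Proof of Theorems 1.2 and 1.3.*

**Necessity.** There is nothing to prove for $m=3$, so let $m\ge4$. We show by induction on the normal index $N$ that $N$ or $N-1$ is in $S_m$, and that $e\in S_m$ for every link $(e,\varepsilon)$ of index $N$. This is clear for $N=1$.

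Let $N\ge2$ be normal. By Lemma 3.1, it is the integer $N_1$ or $N_2$ attached to a link $(e,\varepsilon)$ of index $\lceil N/m\rceil<N$. Then $e\in S_m$, so $me$ and $me+\varepsilon$ are in $S_m$.

If $N=N_1$, these two integers are $N-1$ and $N$ in some order. If $N=N_2$, then $\{N-1,N\}=\{me+\varepsilon,me+2\varepsilon\}$, and $me+2\varepsilon$ carries no link, by Lemma 3.2(1) and (2). This completes the induction.

**Sufficiency.** Call a link *good* if $F(\beta)C(\beta)\ne0$. By Lemma 3.2, a good link $(e,\varepsilon)$ produces the three links $(me,\varepsilon)$ and $(me+\varepsilon,\pm1)$. Suppose that every link obtained in this way from $(0,+1)$ is good. By induction on $e$, we then obtain both links $(e,\pm1)$ for every nonzero $e\in S_m$. Hence $e$ and $e+1$ are normal, as required.

It is therefore enough to find a property of polynomials that holds for the constant $1$, forces a nonzero value at $\beta$, and passes from $F,C$ to $F(x^m)$, $xC(x^m)$, $R$ and $D$. We always normalize so that $F(\beta)=C(\beta)=1$.

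*Case 1: $b=1$, and $m$ has an odd prime factor $\ell$.* As in [Ha15], we reduce modulo $\ell$ and work over $K=\mathbb F_\ell$. The property is simply that the value at $1$ is nonzero. The derivatives of $F(x^m)$ and $C(x^m)$ vanish, so $R(1)=2$ and $D(1)=1$. Thus $\ell\nmid H_n$ whenever $n$ or $n-1$ is in $S_m$. This also proves the last assertion of Theorem 1.2.

*Case 2: $b=1$, and $8$ divides $m$.* Put $x=1+2t$, and let $\mathcal O$ be the ring of rational numbers with odd denominator. The property is that some scalar multiple lies in $1+t\,\mathcal O[t]$.

The polynomial $\tau=(x^m-1)/(x-1)$ is divisible by $(x+1)(x^2+1)(x^4+1)$, so it lies in $8\mathbb Z[t]$. The substitution $x\mapsto x^m$ replaces $t$ by $\tau t$. Hence $F(x^m)$ and $C(x^m)$ lie in $1+8t\,\mathcal O[t]$, and
$$R\in2(1+t)+4\,\mathcal O[t],\qquad D\in1+4\,\mathcal O[t].$$
So the property is inherited. Cases 1 and 2 cover all $m\ge3$ other than $4$.

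*Case 3: $b=-1$, and $m$ is odd.* The series is $P_m(-x)$, which has the same Hankel determinants as $P_m$.

*Case 4: $b\ne\pm1$.* Choose a prime $\ell$ with $|b|_\ell\ne1$, and write polynomials in the variable $t=x/b$. Call *extreme* the lowest nonzero coefficient if $|b|_\ell<1$, and the highest one if $|b|_\ell>1$. The property is that the extreme coefficient has maximal $\ell$-adic absolute value.

If $G=\sum g_it^i$ has this property, then the extreme coefficient of
$$G(x^m)=\sum g_i\,b^{(m-1)i}\,t^{mi}$$
strictly dominates the others. Taking $t=1$ shows that $G(\beta)\ne0$. It also shows that $G(x^m)/G(\beta)$ has $\ell$-integral coefficients, the extreme one being a unit. Now
$$\frac Rb=\frac{t^2C(x^m)-F(x^m)}{t-1},\qquad D=\frac{t\,C(x^m)-F(x^m)}{t-1}.$$
Since $m\ge3$, the two terms of each numerator have no monomial in common. Each numerator therefore has integral coefficients and a unit extreme coefficient. Division by $t-1$ preserves both facts.

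**The exceptions.** For $P_4$ one finds $Q_3=(x-1)(x+1)^2$. Lemma 3.1 gives $H_{12}=0$, although $12=4^2-4\in S_4$. For $c=1$ and $m$ even we have $\beta=1$ and $Q_1=x-1$. So $H_m=0$, although $m\in S_m$. ∎

The second exceptional family is easy to describe completely. It is closely related to the explicit continued fractions of [MP91].

**Proposition 3.3.** *For even $m\ge4$, the normal indices of $P_{m,1}$ are the integers $m^k-(m^{k-1}+\cdots+1)$ and $1+(m^k+\cdots+1)$, where $k\ge0$.*

*Proof.* Here $b=-1$ and $\beta=1$. Besides itself, the link $(0,+1)$ produces $(1,-1)$ and $(1,+1)$, with pairs $(x-1,1)$ and $(x-1,x)$.

Suppose that $F(1)=0$ and that $C$ is a monomial. Then $N_1$ is not normal, and $N_2$ is. The only link of index $N_2$ is $(me+\varepsilon,\varepsilon)$. Its pair $\bigl(F(x^m)/(x+1),\,xC(x^m)\bigr)$ has the same two properties. As in the proof of necessity, every normal index arises from a link in this way. ∎

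## 4. The size of the determinants

Let $K=\mathbb Q$, and let $\rho$ be as in Theorem 1.4. Implied constants depend only on $m$ and $\rho$. The numbers $a_i$, the coefficients of $x^i\bmod p$ and the coefficients of $1/\rho$ all grow at most polynomially in $i$. For the last two, this is because the roots of $p$ are zero or roots of unity.

The *height* $h(V)$ of a finite-dimensional subspace $V\subset\mathbb Q[x]$ is the logarithm of the covolume of $V\cap\mathbb Z[x]$, for the Euclidean norm on the coefficients (see [Sc67]). For normal $n$, we show that the primitive parts of $Q_{n-1}$ and $Q_n$ are subexponential in $n$.

**Lemma 4.1.** *For normal $n$, the heights of $V_{n-1}$, $V_n$ and $\Pi_n$ are $O(n^\gamma)$.*

*Proof.* We have $\lambda^2=(m-1)\lambda+1$ and $m-1<\lambda<m$. So $\mu=\lambda-m+2$ satisfies $1<\mu<2$ and $\lambda\mu=\lambda+1$. Put
$$\eta(n)=\max\bigl(h(V_{n-1}),\ h(V_n),\ h(\Pi_n)/\mu\bigr).$$
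Let $N\ge2$ be normal and $n=\lceil N/m\rceil$. Let $V$ be one of $V_{N-1}$, $V_N$, $\Pi_N$. By Lemma 2.1, $pV=E(s,t)\cap p\mathbb Q[x]$, where $s+t=m$ for the two lines, and $s+t=m+1$ with $s,t\ge1$ for the plane.

Intersecting a subspace with the kernel of a nonzero integral linear form $\phi$ increases its height by at most $\log\|\phi\|$. The multiples of $p$ are cut out by $m-1$ integral forms of norm $N^{O(1)}$. Division by $p$ preserves integrality and has operator norm $N^{O(1)}$. Since $\dim V\le2$, we obtain
$$h(V)\le h(E(s,t))+O(\log N).$$

The lattice $E(s,t)\cap\mathbb Z[x]$ is an orthogonal sum of $\min(s,t)$ copies of the lattice of $\Pi_n$, and $|s-t|$ copies of that of $V_{n-1}$ or $V_n$. Hence
$$h(E(s,t))\le\bigl(s+t-(2-\mu)\min(s,t)\bigr)\,\eta(n).$$
For a line with $s,t\ge1$, the right side is at most $\lambda\eta(n)$. For the plane it is at most $(\lambda+1)\eta(n)=\lambda\mu\,\eta(n)$. If $s=0$ or $t=0$, the line $V$ is spanned by $Q_n(x^m)$ or $Q_{n-1}(x^m)$, by (2.3), and then $h(V)\le\eta(n)$. Altogether,
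$$\eta(N)\le\lambda\,\eta(n)+O(\log N).$$
After $k=\lceil\log_mN\rceil$ steps we reach the index $1$. Therefore
$$\eta(N)\ll\lambda^k+\sum_{j<k}\lambda^j(k-j)\ll\lambda^k\ll N^\gamma.\qquad∎$$

*Proof of Theorem 1.4.* Let $n$ be normal. Let $A$ and $A'$ be primitive integer polynomials spanning $V_{n-1}$ and $V_n$, and let $\alpha$ be the leading coefficient of $A'$. Then
$$\frac{Q_{n-1}}{H_n}=\frac A{L(x^{n-1}A)},\qquad\frac{Q_n}{H_n}=\frac{A'}\alpha .$$
By Lemma 4.1, all the integers on the right sides are at most $e^{O(n^\gamma)}$ in absolute value. Consequently each of
$$\frac{H_{mn-s}}{H_n^m}=\pm\frac{\Delta_s}{H_n^{m-1}},\qquad\frac{H_{n+1}}{H_n}=\frac{L(x^nA')}\alpha$$
is a quotient of two integers bounded by $e^{O(n^\gamma)}$.

Let $\Lambda(n)\ge0$ denote either $\log|H_n|$ or the $\ell$-adic valuation of $H_n$. We have shown that
$$\Lambda(N)=m\,\Lambda(\lceil N/m\rceil)+O(N^\gamma)\qquad(N\text{ normal}),\tag{4.1}$$
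$$\Lambda(n+1)=\Lambda(n)+O(n^\gamma)\qquad(n\text{ and }n+1\text{ normal}).\tag{4.2}$$
Since $\gamma<1$, iterating (4.1) gives $\Lambda(N)=O(N)$.

Put $\psi(N)=\Lambda(N)/N$, a bounded function on the normal indices. Then (4.1) gives $\psi(N)=\psi(\lceil N/m\rceil)+O(N^{\gamma-1})$. Summing a geometric series, we get for every $j\ge0$
$$\psi(N)=\psi\bigl(\lceil N/m^j\rceil\bigr)+O\bigl(\lceil N/m^j\rceil^{\gamma-1}\bigr).\tag{4.3}$$

Write $\|\cdot\|$ for the distance to the nearest integer. We claim that there is a constant $\kappa$ such that, for all normal $N$ and $N'$,
$$|\psi(N)-\psi(N')|\le\kappa\bigl(N^{\gamma-1}+N'^{\,\gamma-1}+\|\log_m(N/N')\|^{1-\gamma}\bigr).\tag{4.4}$$
Put $\delta=\|\log_m(N/N')\|$ and $T=\min(N,N',1/\delta)$. Choose integers $j$ and $j'$ such that
$$\frac T{2m\sqrt m}<\frac N{m^j}\le\frac T{2\sqrt m},\qquad\frac{N'}{m^{j'}}=m^{\pm\delta}\,\frac N{m^j}.$$
Both are nonnegative, since $\delta\le1/2$. As $|m^{\pm\delta}-1|\le2\delta\sqrt m$, the numbers $N/m^j$ and $N'/m^{j'}$ differ by at most $1$. Their ceilings are normal, differ by at most $1$, and are $\gg T$. So (4.2) and (4.3) give $|\psi(N)-\psi(N')|\ll T^{\gamma-1}$, which proves (4.4).

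Now define, as in McShane's extension of Hölder functions,
$$\Phi(t)=\inf_{N\text{ normal}}\bigl(\psi(N)+\kappa N^{\gamma-1}+\kappa\|t-\log_mN\|^{1-\gamma}\bigr).$$
This function is nonnegative, periodic and Hölder continuous of exponent $1-\gamma$. For normal $n$, the choice $N=n$ gives $\Phi(\log_mn)\le\psi(n)+\kappa n^{\gamma-1}$. Inequality (4.4) gives $\Phi(\log_mn)\ge\psi(n)-\kappa n^{\gamma-1}$. ∎

For $f=P_m$, let $k\to\infty$ in (2.4). If $n$ is normal and $Q_n(0)^{m-2}Q_n(1)\ne0$, we obtain
$$\Phi(\log_mn)=\frac{\log|Q_n(0)^{m-2}Q_n(1)|}{(m-1)\,n}.\tag{4.5}$$
For the Thue–Morse sequence we have $|H_5|=16$ and $|H_{10}|=1536$, so $|Q_5(1)|=96$. Thus $\Phi(\log_25)=\frac15\log96$, whereas $\Phi(0)=\log2$. In particular, $|H_n(P_2)|^{1/n}$ is bounded but has no limit.

*Remark.* The hypothesis on the roots cannot be dropped. Take $m=3$ and $\rho=1-x-x^2$, as in [Ha15, Theorem 2.7]. Formula (2.4) gives $|H_{3^k}|=\prod_{j=1}^k\mathcal L_{3^j}^{\,3^{k-j}}$, where $\mathcal L_i$ is the $i$th Lucas number. Hence $\log|H_{3^k}|\sim k\,3^k\log\frac{1+\sqrt5}2$.

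## 5. The base three

In this section $f=P_3$, so every index is normal. Write $X_n=Q_n(0)$ and $Y_n=Q_n(1)$. Lemma 3.1 becomes
$$H_{3n-2}=\pm H_nX_{n-1}Y_{n-1},\qquad H_{3n-1}=\pm H_nW_n,\qquad H_{3n}=\pm H_nX_nY_n,\tag{5.1}$$
and all the factors are nonzero integers.

Let $U=\{n\geq1:|H_n|=1\}$. Call $3n-2$, $3n-1$ and $3n$ the *children* of $n$. If a child of $n$ is in $U$, so is $n$. If $n\in U$, then $Q_n$ and $Q_{n-1}$ are primitive: the first has leading coefficient $\pm1$, and $L(x^{n-1}Q_{n-1})=\pm1$.

**Lemma 5.1.** *Let $n=(3^k+1)/2$ with $k\geq0$. Then $n\in U$, $|Y_{n-1}|\ge n$ and $|Y_n|\ge n-1$.*

*Proof.* We show by induction that $n\in U$ and that the link $(n-1,+1)$ has pair $(A,x^{n-1})$, where $A$ has $n$ positive integer coefficients and $A(0)=1$. This holds for $n=1$.

If it holds for $n$, then $Q_{n-1}=\pm A$ and $x^n\in\Pi_n$. Hence $Q_n=H_nx^n+X_nA$. The two inequalities follow, and so does $W_n=\pm1$. By (5.1), $3n-1\in U$. By Lemma 3.2, the link $(3n-2,+1)$ has pair $(R,x^{3n-2})$, with
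$$R=\frac{A(x^3)-A(1)x^{3n-1}}{1-x}.$$
The $3n-1$ coefficients of $R$ are partial sums of those of $A(x^3)$. They are positive, and the first one is $1$. ∎

**Lemma 5.2.** *Let $n=2\cdot3^k$ with $k\geq0$. Then $n\in U$. If $k\ge1$, then $|Y_{n-1}|>1$ and $|W_n|>1$.*

*Proof.* We show by induction that $n\in U$ and that the link $(n,-1)$ has pair $(F,C)$, where $F=1+x^{n/2}-x^n$ and $C$ is primitive with nonnegative coefficients. For $n=2$ we have $Q_2=1+x-x^2$ and $C=x$.

If the assertion holds for $n$, then $|X_nY_n|=1$, so $3n\in U$. The link $(3n,-1)$ has pair $(F(x^3),D)$, where
$$(1-x)D=C(1)F(x^3)-xC(x^3).$$
The two terms on the right have no monomial in common, so $D$ is primitive. For $i<3n$, the coefficient of $x^i$ in $D$ is a partial sum of the coefficients on the right. It is nonnegative, and it is at least $C(1)$ when $i\ge3n/2$. This completes the induction and shows that $D(1)\ge3$.

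The polynomial $R=xD+C(1)F(x^3)$ is primitive too. Indeed, a prime dividing it would divide $R(0)=C(1)$, and then $D$. So $Q_{3n-1}=\pm R$, whence $|Y_{3n-1}|=D(1)+C(1)$ and $|W_{3n}|=D(1)$. ∎

*Proof of Theorem 1.5.* Since $Y_1=2$, the indices $3$ and $4$ are not in $U$, while $1,2,5,6$ are. By (5.1) and the two lemmas, the only child in $U$ of $n=(3^k+1)/2\ge5$ is $3n-1$. Likewise, the only child in $U$ of $n=2\cdot3^k\ge6$ is $3n$. This proves the first assertion. By continuity, it also shows that $\Phi(\pm\log_32)=0$.

Conversely, suppose that $\Phi(\log_3y)=0$ with $y>0$. We distinguish two cases.

*First case: no number $3^ky$ is an integer.* Let $\ell$ be a prime dividing some $H_n$. Over $\mathbb F_\ell$ there is a nonzero $G\in V(n,n)$. For $M=3^k$ and $0\le r<M$ we have $a_{Mi+r}=a_ia_r$. Therefore $L(x^iG(x^M))=0$ for $i<Mn$.

For $M(n-1)<N\le Mn$, the polynomials $x^jG(x^M)$ with
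$$0\le j<\min\bigl(N-M(n-1),\ Mn-N+1\bigr)$$
lie in $V(N,N)$. So the $\ell$-adic valuation of $H_N$ is at least this minimum. Letting $k\to\infty$, we see that $\Phi(\log_3z)>0$ for $n-1<z<n$.

It follows that $\lceil3^ky\rceil\in U$ for every $k\geq0$. By the first assertion, $\log_3y\equiv\pm\log_32\pmod1$.

*Second case: some $3^ky$ is an integer.* By periodicity we may assume that $y$ is an integer $N$ prime to $3$. Write $N=3n-2$ or $N=3n-1$. By (4.5), $|X_NY_N|=1$.

We claim that $3n-1\in U$. Otherwise, let $\ell$ be a prime dividing $H_{3n-1}=\pm H_nW_n$. Over $\mathbb F_\ell$ we construct a nonzero $G^*\in V(3n-1,3n-1)$ with $G^*(0)=0$.

- If $\ell$ divides $H_n$, take $G^*=xG(x^3)$, with $G$ as in the first case.
- If not, $\ell$ divides $W_n$, so some nonzero $G\in\Pi_n$ vanishes at $0$ and $1$. By Lemma 2.1 with $s=t=1$, we may take $G^*=G(x^3)/(x(x-1))$.

The coefficients of $G^*/x$ give a nonzero vector in the kernel of $(a_{i+j+1})_{0\le i,j<N}$ modulo $\ell$. The determinant of this matrix is $\pm X_N=\pm1$, a contradiction.

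Hence $3n-1\in U$, so $3n-1=(3^k+1)/2$ for some $k\ge1$. Since $|Y_N|=1$, Lemma 5.1 leaves only $N=2$. ∎
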